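\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=245mm,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}

\allowdisplaybreaks

\begin{document}

\title{The size of nontrivial partite families\\ with bounded matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\mathcal F\subseteq[n]^r$ is the edge set of an $r$-partite
$r$-uniform hypergraph with parts of size $n$. Let $\nu(\mathcal F)$ and
$\tau(\mathcal F)$ be its matching and covering numbers.

For all but finitely many triples $(n,r,s)$ with $n,r\ge3$ and
$1\le s<n$, we show that $\nu(\mathcal F)\le s<\tau(\mathcal F)$ implies
\[
|\mathcal F|\le sn^{r-1}-(n-1)^{r-1}+
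\begin{cases}
n-s,&\text{if }s\le n-2,\\
n-1,&\text{if }s=n-1,
\end{cases}
\]
and we describe the families attaining this bound. The first value was
conjectured by Lu and Ma, and Frankl and Nie proved it for $n$ large in
terms of $r$ and $s$. The second value comes from a different
construction, which disproves the conjectured formula at $s=n-1$.
The proof first finds $s$ vertices that cover almost all members.
Exact bounds then follow from shifts that preserve nontriviality and
from a count of the edges excluded by the uncovered members.
\end{abstract}

\section{Introduction}

Put $[n]=\{1,\ldots,n\}$. We view a sequence $x\in[n]^r$ as an
\emph{edge} with the $r$ vertices $(i,x_i)$, one in each \emph{part}
$V_i=\{i\}\times[n]$. The \emph{matching number} $\nu(\mathcal F)$ of a
family $\mathcal F$ is the largest number of pairwise disjoint members.
Its \emph{covering number} $\tau(\mathcal F)$ is the least size of a set
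of vertices meeting every member. We ask how large
$\mathcal F\subseteq[n]^r$ can be when
\begin{equation}\label{problem}
\nu(\mathcal F)\le s<\tau(\mathcal F).
\end{equation}
For $s=1$, this says that $\mathcal F$ is \emph{intersecting} and
\emph{nontrivial}: any two members meet, but no vertex lies in all of them.

The question originates in the study of $k$-subsets of $[n]$, where
the starting point is the following theorem.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}]\label{ekr}
If $n\ge2k$, then an intersecting family in $\binom{[n]}k$ has at most
$\binom{n-1}{k-1}$ members.
\end{thm}

Hilton and Milner \cite{HM} found the largest nontrivial intersecting
families. Bollob\'as, Daykin and Erd\H{o}s extended their bound to all $s$
for large $n$.

\begin{thm}[Bollob\'as--Daykin--Erd\H{o}s \cite{BDE}]
Let $n>2k^3s$. If $\mathcal F\subseteq\binom{[n]}k$ satisfies
\eqref{problem}, then
\[
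|\mathcal F|\le\binom nk-\binom{n-s}k-\binom{n-s-k}{k-1}+1.
\]
\end{thm}

This is the Hilton--Milner form of the Erd\H{o}s matching conjecture.
Frankl and Kupavskii \cite{FK} proved it for $n\ge(2+o(1))sk$,
where $s\to\infty$.

For partite families, the matching problem without a condition on $\tau$
has a simple answer; see Aharoni and Howard \cite{AH}.

\begin{thm}\label{basic}
If $\mathcal F\subseteq[n]^r$ and $\nu(\mathcal F)\le s$, then
$|\mathcal F|\le sn^{r-1}$.
\end{thm}

Indeed, a random perfect matching of $[n]^r$ contains
$|\mathcal F|/n^{r-1}$ members of $\mathcal F$ on average. The edges through
$s$ vertices of one part attain the bound, but they do not satisfy
\eqref{problem}. For $r=2$, K\H{o}nig's theorem shows that no family
satisfies \eqref{problem}. Also, $\tau(\mathcal F)\le n$ always holds.
Thus the problem concerns $r\ge3$ and $s<n$. Put
\[
h(n,r,s)=sn^{r-1}-(n-1)^{r-1}+n-s.
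\]
Lu and Ma \cite{LM} treated $r=3$ with $n\ge162$. They conjectured that
\eqref{problem} implies
\begin{equation}\label{conj}
|\mathcal F|\le h(n,r,s)
\end{equation}
for larger $r$ as well. Frankl and Nie confirmed two cases.

\begin{thm}[Frankl--Nie \cite{FN}]\label{fn}
Let $r\ge3$, and let $\mathcal F\subseteq[n]^r$ satisfy \eqref{problem}.
Then \eqref{conj} holds if $s=1$, or if $n$ is sufficiently large in terms
of $r$ and $s$.
\end{thm}

The case $s=1$ has been studied further. Hou and Hu \cite{HH} allowed parts
of different sizes, and edges with several vertices in each part were
considered in \cite{KSV,WWZ,YCW}. For $s\ge2$, Theorem~\ref{fn} does not
address matchings of size comparable to $n$, or a number of parts that is
large compared with $n$. We deal with both situations.

\subsection{Main result}

Take all edges through $s-1$ vertices of one part, and add a nontrivial
intersecting family on the remaining vertices. The result has matching
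number at most $s$. A cover with fewer than $n$ vertices must contain the
$s-1$ chosen vertices and two more, so \eqref{problem} holds. One such
family is
\begin{align*}
\mathcal H(n,r,s)={}&\{x:x_1<s\}
\cup\{x:x_1=s,\ x_i=1\text{ for some }i\ge2\}\\
&\cup\{(j,1,\ldots,1):s<j\le n\},
\end{align*}
which has $h(n,r,s)$ members.

There is a second construction when $s=n-1$. Let
$\mathcal X,\mathcal Y\subseteq[n]^{r-2}$ be nonempty and
\emph{cross-intersecting}, so that each member of $\mathcal X$ meets each
member of $\mathcal Y$. Define
\[
\mathcal P(\mathcal X,\mathcal Y)=
\bigl([n-1]^2\times[n]^{r-2}\bigr)
\cup\bigl(\{n\}\times[n-1]\times\mathcal X\bigr)
\cup\bigl([n-1]\times\{n\}\times\mathcal Y\bigr).
\]
No matching in this family covers both $(1,n)$ and $(2,n)$, so its matching
number is less than $n$. The only sets of at most $n-1$ vertices covering
the first product are $V_1\setminus\{(1,n)\}$ and $V_2\setminus\{(2,n)\}$.
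Neither covers the whole family, so \eqref{problem} holds again.
If $\mathcal X$ is a single edge and $\mathcal Y$ consists of the edges
meeting it, the size is
\[
p(n,r)=(n-1)n^{r-1}-(n-1)^{r-1}+n-1=h(n,r,n-1)+n-2.
\]
Hence \eqref{conj} is false at $s=n-1$ for all $n,r\ge3$. This value of $s$
must be excluded even when $r=3$.

We prove that these constructions are optimal as soon as one of $n$ and
$r$ is large. Two families are \emph{isomorphic} if they differ by
permuting the parts and the vertices within parts.

\begin{thm}\label{main}
There is an absolute constant $n_0$ with the following property.
Let $n,r\ge3$ and $1\le s<n$, and suppose that $n\ge n_0$ or
$r\ge20n\ln n+1$. Let $\mathcal F\subseteq[n]^r$ satisfy
$\nu(\mathcal F)\le s<\tau(\mathcal F)$.
\begin{itemize}
\item[\textup{(i)}] If $s\le n-2$, then $|\mathcal F|\le h(n,r,s)$.
Equality holds if and only if $\mathcal F$ consists of all edges through
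$s-1$ vertices of one part and a maximum nontrivial intersecting family on
the remaining vertices.
\item[\textup{(ii)}] If $s=n-1$, then $|\mathcal F|\le p(n,r)$.
Equality holds if and only if $\mathcal F$ is isomorphic to some
$\mathcal P(\mathcal X,\mathcal Y)$ with
$|\mathcal X|+|\mathcal Y|=n^{r-2}-(n-1)^{r-2}+1$.
\end{itemize}
\end{thm}

The case $n=2$ is contained in Theorem~\ref{fn}. Thus only finitely many
triples $(n,r,s)$ remain. We do not settle these, and we have not computed
$n_0$.

\subsection{Main ideas}

The proof of Lemma~\ref{critical} uses part of the method of Zhang \cite{Z} for sums
of nontrivial cross-intersecting families. That method has three steps.
Shifting is stopped before it destroys nontriviality, a rule that goes back
to Frankl \cite{F24}. A family that is still unshifted at that point is
shown to be shifted locally. Finally, a section with more than one member
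is ruled out by counting the sets that its additional members exclude.

We consider the members avoiding a set $W$ of vertices.
If $|W|=s-1$ and these members are intersecting, the first two steps give
their exact maximum number. If $|W|=s$ and they are few, we shift only
inside $W$, which leaves them unchanged. For $s\le n-2$, a count resembling the third step
then shows that they differ in just one coordinate, that of the part
containing $W$. The count degenerates at $s=n-1$, and this is where
$\mathcal P(\mathcal X,\mathcal Y)$ appears.

To find $W$, we sample random perfect matchings, as Kiselev and Kupavskii
\cite{KK} did for rainbow matchings. For large $s$, K\H{o}nig's theorem on
the sample shows that membership depends mainly on one coordinate. This
conclusion is of the type proved in \cite{ADFS,FKN}. For small $s$, we use
the fact that a family without vertices of large degree has a large matching,
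an elementary instance of the principle developed in \cite{KLLM}.
A hypercontractive inequality then makes the number of uncovered members
small enough for the exact count. Such a passage from rough to sharp
stability was used by Ellis, Keller and Lifshitz \cite{EKL}.

The analytic inequalities are proved in Section~2, and the shifting
arguments occupy Section~3. In Section~4 we construct matchings that cover
a prescribed set of vertices. Section~5 finds the set $W$ and completes
the proof of Theorem~\ref{main}.

\section{Auxiliary inequalities}

Here we estimate how a family meets a random perfect matching, a random
small box, and the set of edges disjoint from a random edge.
Throughout the paper $n\ge3$, and all random choices are uniform.
In this section $r$ is any positive integer.

A \emph{box of side $m$} is a product of $m$-element subsets of the parts.
For a family $\mathcal F$ in such a box, its \emph{density} is
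$|\mathcal F|/m^r$ and its \emph{weight} is
$w(\mathcal F)=|\mathcal F|/m^{r-1}$. The \emph{degree} $d_{\mathcal F}(v)$
is the weight of the family of members containing $v$, so it lies in
$[0,1]$. The box is $[n]^r$ unless another is named.
We write $\mathcal F-W$ for the family of members avoiding the vertex set
$W$. A \emph{$j$-matching} is a sequence of $j$ pairwise disjoint edges.

Every function $f\colon[n]^r\to\mathbb R$ has an orthogonal decomposition
$f=\sum_{S\subseteq[r]}f_S$, where $f_S$ depends only on the coordinates in
$S$ and has mean zero in each of them. Let $Tf(x)$ be the average of $f$
over the edges disjoint from $x$. Then
\begin{equation}\label{spectrum}
Tf=\sum_{S\subseteq[r]}\left(\frac{-1}{n-1}\right)^{|S|}f_S.
\end{equation}
Norms and inner products refer to the uniform probability measure.

We begin with perfect matchings. The permanent inequality of Carlen, Lieb
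and Loss \cite{CLL} states that
\begin{equation}\label{cll}
\E\prod_{i=1}^ng_i(\pi(i))\le\prod_{i=1}^n\|g_i\|_2
\end{equation}
for nonnegative functions $g_1,\ldots,g_n$ on $[n]$ and a random
permutation $\pi$.

\begin{lem}\label{sample}
Let $(x^1,\ldots,x^n)$ be a random $n$-matching in $[n]^r$.
\begin{enumerate}
\item[\textup{(i)}] For every function $f$, the variance of
$\frac1n\sum_if(x^i)$ is at most $\frac2n\Var f$.
\item[\textup{(ii)}] If $\mathcal A$ has density at least $\eta$, then the
probability that at most $t$ of the $x^i$ lie in $\mathcal A$ is at most
$2^te^{-3\eta n/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{spectrum}, the covariance of $f(x^i)$ and $f(x^j)$ is at most
$(n-1)^{-2}\Var f$ for $i\ne j$. This gives (i), since $(n-1)^2\ge n$.

For (ii), the matching is given by $r$ independent random permutations.
Applying \eqref{cll} to one permutation after another gives
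$\E\prod_ig(x^i)\le\|g\|_2^n$ for every $g\ge0$. Let $g$ equal $1/2$ on
$\mathcal A$ and $1$ elsewhere. Then $\|g\|_2^2\le1-3\eta/4$, and Markov's
inequality finishes the proof.
\end{proof}

For a family with small degrees, the density in a random box has a small
second moment. It is important that the bound does not involve $r$.

\begin{lem}\label{box}
Let $\mathcal E\subseteq[n]^r$ have density $\mu$ and all degrees at most
$\eta\le1$. If $\rho$ is the density of $\mathcal E$ in a random box of side
$a$, then
\[
a\,\E\rho^2\le\mu\left(a\eta+2\eta^{1/4}+\frac1a\right).
\]
\end{lem}

\begin{proof}
The average degree is $\mu$, so $\mu\le\eta$. Let $f$ be the indicator of
$\mathcal E$, and put $\ell=\sum_if_{\{i\}}$ and $\omega=\|\ell\|_2^2\le\mu$.
The summands of $\ell$ are independent, have mean zero, and are bounded by
$\eta$ in absolute value. Hence
$\E\ell^4\le3\omega^2+\eta^2\omega\le4\eta\mu$. By H\"older's inequality,
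\[
\omega=\E f\ell\le\mu^{3/4}(4\eta\mu)^{1/4}\le2\eta^{1/4}\mu.
\]

Choose two edges independently from the random box. In each coordinate,
independently, they agree with probability $1/a$ and otherwise take a random
pair of distinct values. Therefore, with
$\lambda=\frac1a-\frac{a-1}{a(n-1)}\in[0,\frac1a]$,
\[
\E\rho^2=\sum_S\lambda^{|S|}\|f_S\|_2^2\le\mu^2+\frac\omega a+\frac\mu{a^2}.
\qedhere
\]
\end{proof}

Finally, we need a hypercontractive inequality for $T$. Its exponent $n$
will produce exponentially small error terms.

\begin{lem}\label{hyper}
Every nonnegative function $g$ on $[n]^r$ satisfies
\[
\E(Tg)^n\le\left(\E g^{n/(n-1)}\right)^{n-1}.
\]
\end{lem}

\begin{proof}
The assertion is $\|Tg\|_n\le\|g\|_{n/(n-1)}$. The operator $T$ is a tensor
power and $n\ge n/(n-1)$. Thus the usual induction by Minkowski's inequality
reduces the assertion to $r=1$.

Put $m=n-1$. We may assume that $g=1+u$ with $\E u=0$. Then $-1\le u\le m$
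and $Tg=1-u/m$. The function
\[
\psi(y)=m(1+y)^{1+1/m}-(1-y/m)^{m+1}
\]
is convex on $[-1,m]$. Indeed,
\[
\psi''(y)=\frac{m+1}m\left((1+y)^{-(m-1)/m}-(1-y/m)^{m-1}\right),
\]
and $(1+y)(1-y/m)^m\le1$ by the inequality of arithmetic and geometric
means. Hence $\E\psi(u)\ge\psi(0)=m-1$. With $A=\E g^{1+1/m}$, this gives
$\E(Tg)^n\le1+m(A-1)\le A^m$.
\end{proof}

\section{Shifting and local reductions}

In this section we prove the exact bounds, all of which hold for every
$n\ge3$. We treat intersecting families first, and then families that are
almost covered by $s$ vertices.

Fix a coordinate $i$ and values $a<b$. The corresponding \emph{shift}
changes the $i$th coordinate of a member from $b$ to $a$, unless the
resulting edge is already a member. This is the ordinary shift between two
vertices of one part. It keeps the size and does not increase the matching
number, and simultaneous shifts preserve cross-intersection \cite{F87}.
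A family fixed by all shifts is \emph{shifted}.

\subsection{Critically shifted families}

The \emph{support} of an edge $x$ is $\{i:x_i=1\}$. If two shifted families
are cross-intersecting, then so are their families of supports. To see this,
take a member $x$ of the first family and a member $y$ of the second.
Lower to $1$ each coordinate of $y$ in which it agrees with $x$. The new
edge is in the second family, and it agrees with $x$ only where $x_i=y_i=1$.

This observation gives a partite form of the bound of Hilton and Milner
\cite{HM} for two nonempty families.

\begin{lem}\label{cross}
Let $t\ge1$. If $\mathcal X,\mathcal Y\subseteq[n]^t$ are nonempty and
cross-intersecting, then
$|\mathcal X|+|\mathcal Y|\le n^t-(n-1)^t+1$.
\end{lem}

\begin{proof}
We may assume that both families are shifted. Let $a_i$ be the number of
$i$-element supports of $\mathcal X$ plus the corresponding number for
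$\mathcal Y$. Then
\[
|\mathcal X|+|\mathcal Y|\le\sum_{i=0}^ta_i(n-1)^{t-i}.
\]
Taking complements gives $a_i+a_{t-i}\le2\binom ti$. For $i\le t/2$, we have
$a_i\le\binom ti$, because the bipartite disjointness graph on two copies of
$\binom{[t]}i$ has a perfect matching. The coefficients $(n-1)^{t-i}$
decrease with $i$. Thus each pair of terms $i,t-i$ is at most its value for
$a_i=a_{t-i}=\binom ti$, and these values add up to $n^t$. Since $a_0=0$,
the pair $0,t$ falls short by at least $(n-1)^t-1$.
\end{proof}

For a single nontrivial family, unrestricted shifting is not available.
Following \cite{Z}, we call a nontrivial family \emph{critically shifted}
when some shift changes it and each such shift creates a common vertex.
The case $s=1$ of the following bound is in Theorem~\ref{fn}. For other
reductions to supports, see \cite{HH,KSV}.

\begin{lem}\label{critical}
Let $r\ge3$ and $1\le s<n$. If a nontrivial intersecting family
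$\mathcal I\subseteq[n]^r$ avoids a set of $s-1$ vertices, then
\[
|\mathcal I|\le n^{r-1}-(n-1)^{r-1}+n-s.
\]
\end{lem}

\begin{proof}
After relabeling, $\mathcal I\subseteq[n_1]\times\cdots\times[n_r]$, where
$\sum_i(n-n_i)=s-1$. Apply shifts that change $\mathcal I$ and keep it
nontrivial until none is left. The sum of all entries decreases at each
step, so we reach a shifted or a critically shifted family.

Suppose that $\mathcal I$ is critically shifted. Call $i$ \emph{critical} if
some shift in coordinate $i$, say from $b$ to $a$, changes $\mathcal I$.
The common vertex created by this shift can only be $(i,a)$. Hence
coordinate $i$ takes exactly the two values $a,b$ on $\mathcal I$, and no
two members differ only in this coordinate. The family is shifted in all
coordinates that are not critical. If $i$ were the only critical coordinate,
we could lower all other coordinates to $1$ and obtain two members differing
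only at $i$. Thus there is a second critical coordinate, which also takes
just two values. Deleting coordinate $i$ is injective on $\mathcal I$, so
$|\mathcal I|\le2n^{r-2}$. This suffices for $r=3$, since $2n\le3n-s-1$.
For $r\ge4$, use
\[
n^{r-1}-(n-1)^{r-1}=n^{r-2}\sum_{j=0}^{r-2}\left(1-\frac1n\right)^j
\ge\frac{19}9n^{r-2}.
\]

Now suppose that $\mathcal I$ is shifted. Its supports form a nontrivial
intersecting family $\mathcal S\subseteq2^{[r]}$. Let $\mathcal I^*$ consist
of all edges of $[n]^r$ with support in $\mathcal S$. For each $i$, some
member of $\mathcal I$ has $x_i\ne1$, and this entry may be replaced by any
value greater than $n_i$. Hence $|\mathcal I^*|\ge|\mathcal I|+s-1$.

Let $a_i$ count the $i$-element members of $\mathcal S$, so that
$|\mathcal I^*|=\sum_ia_i(n-1)^{r-i}$. We have $a_0=0$ and
$a_i+a_{r-i}\le\binom ri$. Theorem~\ref{ekr} gives $a_i\le\binom{r-1}{i-1}$
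for $1\le i\le r/2$. Each pair of terms $i,r-i$ is therefore at most its
value for the family of all sets containing $1$, whose total is $n^{r-1}$.
Nontriviality forces $a_1=0$, so the pair $1,r-1$ falls short by at least
$(n-1)^{r-1}-(n-1)$. Thus $|\mathcal I^*|\le n^{r-1}-(n-1)^{r-1}+n-1$,
as required.
\end{proof}

\subsection{Families with few uncovered members}

One member avoiding a set $W$ of $s$ vertices already excludes
$(n-1)^{r-1}$ edges from the bound $sn^{r-1}$. We now count the edges
excluded by further uncovered members.

\begin{thm}\label{local}
Let $r\ge3$ and $1\le s<n$. Let $\mathcal F\subseteq[n]^r$ have
$\nu(\mathcal F)\le s$, and let $W$ be a set of $s$ vertices with
\[
0<|\mathcal F-W|\le\frac{(n-1)^{r-1}}{3n^2}.
\]
If $s\le n-2$, then $|\mathcal F|\le h(n,r,s)$, with equality only for
families isomorphic to $\mathcal H(n,r,s)$. If $s=n-1$, then
$|\mathcal F|\le p(n,r)$, with equality only for families isomorphic to some
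$\mathcal P(\mathcal X,\mathcal Y)$.
\end{thm}

\begin{proof}
Put $k=r-1$ and $m=n-1$. We may assume that $|\mathcal F|>sn^k-m^k$.
Fix $x\in\mathcal F-W$. By Theorem~\ref{basic}, at most $(s-1)m^k$ members
are disjoint from $x$. Each vertex of $W$ lies in $n^k-m^k$ edges meeting
$x$. If $W$ meets two parts, then at least $n^{k-2}$ edges meeting $x$
contain two vertices of $W$. In that case,
\[
|\mathcal F|\le(s-1)m^k+s(n^k-m^k)-n^{k-2}+|\mathcal F-W|<sn^k-m^k,
\]
a contradiction. We may therefore take $W\subseteq V_1$.

The \emph{tail} of an edge is the sequence of its last $k$ coordinates.
Let $\mathcal T$ be the set of tails of members of $\mathcal F-W$, and let
$N(z)$ be the box of sequences in $[n]^k$ disjoint from $z$. Call an edge
\emph{missing} if it meets $W$ and is not in $\mathcal F$.
For every $z\in\mathcal T$, Theorem~\ref{basic} shows that $W\times N(z)$
contains at least $m^k$ missing edges. Write the total number of missing
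edges as $m^k+\Delta$. Then
\begin{equation}\label{excess}
|\mathcal F|=sn^k-m^k-\Delta+|\mathcal F-W|,
\qquad 0\le\Delta<\frac{m^k}{3n^2}.
\end{equation}

Suppose first that $s\le n-2$. Shift within $W$ until the families of tails
at its vertices are nested, say
$\mathcal A_1\supseteq\cdots\supseteq\mathcal A_s$. This changes neither
$\mathcal T$ nor $\Delta$. Let $\Lambda$ be the number of missing edges
through the first $s-1$ vertices.

Take $z\in\mathcal T$ and a perfect matching $M$ of $N(z)$. The families
$\mathcal A_i\cap M$ have no system of distinct representatives.
By Hall's theorem and the nesting, there is $j\in[s]$ such that each of the
last $j$ families omits at least $n-j$ members of $M$. Hence
\[
|M\setminus\mathcal A_s|+\frac12\sum_{i<s}|M\setminus\mathcal A_i|
\ge\frac{(j+1)(n-j)}2=m+\frac{(j-1)(n-j-2)}2\ge m.
\]
Averaging over $M$ gives $|N(z)\cap\mathcal A_s|\le\Lambda/2$.
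If $z,z'\in\mathcal T$ are distinct, it follows that
\[
m^k+\Delta\ge\Lambda+|(N(z)\cup N(z'))\setminus\mathcal A_s|
\ge|N(z)\cup N(z')|\ge m^k+m^{k-1},
\]
contrary to \eqref{excess}. Thus $\mathcal T=\{z\}$ and
$|\mathcal F-W|\le n-s$, which proves the bound.

For equality, return to the family before shifting. We must have
$|\mathcal F-W|=n-s$ and $\Delta=0$. For each perfect matching $M$ of
$N(z)$, Hall's theorem gives $j$ vertices of $W$, for some $j\in[s]$, each
lying in at least $n-j$ missing edges with tails in $M$.
Here $j(n-j)\ge m$, with equality only for $j=1$. Since $\Delta=0$, the
missing edges of $W\times M$ are exactly those of $\{v_M\}\times M$ for one
vertex $v_M$. Matchings with a common edge have the same vertex $v_M$.
If $s\ge2$, then $m\ge3$, so a transposition in one coordinate preserves
some edge of $M$. Such transpositions connect all perfect matchings.
Thus $v_M$ does not depend on $M$, which is also clear for $s=1$.
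The missing edges form $\{v_M\}\times N(z)$, and $\mathcal F$ is isomorphic
to $\mathcal H(n,r,s)$.

Now let $s=n-1$, so that $|\mathcal F-W|=|\mathcal T|$. For $z\in\mathcal T$,
every perfect matching of the box $W\times N(z)$ contains a missing edge.
Suppose that $z'\in\mathcal T$ differs from $z$ in at least two coordinates,
and let $u,v$ be the vertices of $z'$ in two of them. At most $\Delta$
missing edges contain $u$ or $v$, since such edges lie outside
$W\times N(z')$. Choose a random perfect matching of $W\times N(z)$ in which
$u$ and $v$ lie on different edges. An edge of this box is used with
probability
\[
\frac m{m-1}\,m^{-k}
\qquad\text{or}\qquad
\left(1-\frac1{(m-1)^2}\right)m^{-k},
\]
according as it contains exactly one or none of $u,v$. Consequently,
\[
m^k\le2\Delta+\left(1-\frac1{(m-1)^2}\right)(m^k+\Delta).
\]
This gives $3\Delta\ge m^k/(m-1)^2$, contrary to \eqref{excess}.

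Any two members of $\mathcal T$ therefore differ in one coordinate, and this
must be the same coordinate for all pairs. If $|\mathcal T|=n$, every edge
lies in at most $m$ of the $n$ boxes $W\times N(z)$ with $z\in\mathcal T$.
Then $m(m^k+\Delta)\ge nm^k$, again contradicting \eqref{excess}.
Hence $|\mathcal T|\le n-1$ and $|\mathcal F|\le p(n,r)$.
At equality, we may write $\mathcal T=[n-1]\times\{y\}$, and every missing
edge lies in all $n-1$ boxes. Their intersection has exactly $m^k$ edges,
so all of these are missing. Thus $\mathcal F$ is isomorphic to
$\mathcal P(\{y\},\mathcal Y)$, where $\mathcal Y$ consists of the edges
meeting $y$.
\end{proof}

\section{Matchings in sparse and dense families}

The aim of this section is to extend a small matching by members through
every vertex of a given set $W$. We start with two consequences of
Lemma~\ref{box}, one for a family with small degrees and one for its
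complement.

\begin{lem}\label{sparse}
For every $\beta>0$ there are $\eta>0$ and a positive integer $b$ with the
following property. Let $n\ge b$, and let $\mathcal E\subseteq[n]^r$ have
density $\mu$ and all degrees at most $\eta$. Cut a random $n$-matching into
consecutive blocks of fixed sizes between $b$ and $2b$, and consider the
boxes spanned by the blocks.
\begin{enumerate}
\item[\textup{(i)}] Let $j$ be a positive integer with
$w(\mathcal E)\ge4\beta j$. With probability at least $1/n$, the density of
$\mathcal E$ is at least $\mu/2$ in $j$ or more of the boxes. Moreover, a
random $j$-matching lies in $\mathcal E$ with probability at least
$n^{-j-1}(\mu/2)^j$.
\item[\textup{(ii)}] If $\beta w(\mathcal E)<1$, then some perfect matching
of $[n]^r$ contains no member of $\mathcal E$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $b\ge3/\beta$, and then $\eta\le1$ with $2b\eta+2\eta^{1/4}\le2\beta/3$.
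By Lemma~\ref{box}, the density $\rho$ in a box of side $a\in[b,2b]$
satisfies $a\,\E\rho^2\le\beta\mu$. Also, $\E\rho=\mu$, and the sides of the
boxes add up to $n$.

In (i), the Paley--Zygmund inequality gives
$\Pr(\rho\ge\mu/2)\ge a\mu/(4\beta)$. The expected number of boxes with
$\rho\ge\mu/2$ is thus at least $w(\mathcal E)/(4\beta)\ge j$. There are at
most $n$ boxes, so the first assertion follows. For the second, generate a
random $j$-matching by choosing $j$ distinct boxes in random order and a
random edge from each.

For (ii), suppose that every perfect matching of a box of side $a$ contains
a member of $\mathcal E$. Theorem~\ref{basic}, applied to the complement of
$\mathcal E$, gives $\rho\ge1/a$. This has probability at most
$a^2\E\rho^2\le a\beta\mu$. The sum over all boxes is at most
$\beta w(\mathcal E)<1$. Hence, for some outcome, every box has a perfect
matching outside $\mathcal E$, and we take their union.
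\end{proof}

Vertices of large degree will be removed one edge at a time. When $r$ is
larger than $n$, deleting the vertices of a single edge destroys most edges,
so this requires care. Let $\mathcal G$ be a family in a box of side $m$.
An edge $x$ of the box is \emph{$\xi$-typical} if restricting $\mathcal G$
to the box of side $m-1$ disjoint from $x$ increases its weight, and the
degree of each remaining vertex, by at most $\xi$.

\begin{lem}\label{typical}
For all $K,\xi>0$ there is $c>0$ such that the following holds for
sufficiently large $n$ and $3\le r\le n^2$. If $\mathcal G$ has weight at
most $K$ in a box of side $m\in[n/2,n]$, then the proportion of edges of
the box that are not $\xi$-typical is at most $e^{-cn}$.
\end{lem}

\begin{proof}
Consider a family of density $\alpha$. By Lemma~\ref{hyper} and Markov's
inequality, its density among the edges disjoint from a random edge exceeds
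$\alpha'$ with probability at most $\alpha^{m-1}/(\alpha')^m$.

For the weight, apply this to $\mathcal G$ with $\alpha'=\alpha+\xi/m$.
The probability is at most $(m/\xi)(K/(K+\xi))^{m-1}$. For the degree of
$v$, apply it in the other $r-1$ parts to the members through $v$, with
$\alpha'=\alpha+\xi$. The probability is at most $\xi^{-1}(1+\xi)^{1-m}$.
There are at most $n^3$ vertices, so the union bound completes the proof.
\end{proof}

Given $\mathcal F\subseteq[n]^r$ and a vertex set $W$, define the family of
\emph{unusable} edges by
\[
\mathcal G(W)=\{x\in[n]^r:|x\cap W|\ge2\}
\cup\{x\in[n]^r\setminus\mathcal F:|x\cap W|=1\}.
\]
For $v\in W$, the members of $\mathcal F$ that meet $W$ in $v$ alone have
weight $1-d_{\mathcal G(W)}(v)$. A vertex $v$, inside or outside $W$, is
\emph{$\eta$-blocked} if $d_{\mathcal G(W)}(v)>1-\eta$. When $\mathcal G(W)$
has bounded weight, blocked vertices are the only obstruction to covering $W$.

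\begin{thm}\label{extend}
Fix $K>0$, $0<\eta\le1/2$ and an integer $j\ge0$. There is $c>0$ such that
the following holds for sufficiently large $n$ and $3\le r\le n^2$.
Suppose that $|W|\le n-j$ and $w(\mathcal G(W))\le K$. Suppose also that $W$
contains no $\eta$-blocked vertex, and that each part contains at most
$n-|W|-j$ such vertices. Then all but a proportion $e^{-cn}$ of the
$j$-matchings in $[n]^r$ either meet $W$ or are disjoint from some matching
of $|W|$ members of $\mathcal F$.
\end{thm}

\begin{proof}
Write $\mathcal G=\mathcal G(W)$. Choose $\eta_0\le\eta$ for which
Lemma~\ref{sparse} holds with $\beta=1/(K+2)$. Let $Y$ be the set of vertices
with $d_{\mathcal G}(v)\ge\eta_0/2$; it contains all blocked vertices.
Put $J=\lceil4K/\eta_0\rceil$. The edges through two given vertices have
weight at most $1/n$. Hence $|Y|<J$, since otherwise
$w(\mathcal G)\ge J\eta_0/2-J^2/n>K$.

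Put $\xi=\eta_0/(2j+2J)$. We delete the vertices of at most $j+J$ edges in
turn, each $\xi$-typical for the current restriction of $\mathcal G$.
Throughout, the weight stays below $K+1$, and each degree increases by at
most $\eta_0/2$ in total. Thus Lemma~\ref{typical} applies at every step.

First delete the edges of the given $j$-matching. Apart from an
exponentially small proportion of $j$-matchings, these edges are successively
typical. We assume that this is the case and that they avoid $W$.

Next, while one of the originally blocked vertices remains, delete an edge
that avoids $W$ and contains such a vertex from every part that still has
one. There are at most $n-|W|-j$ steps of this kind. Before each of them, the
current side $m$ therefore exceeds $|W|$. The proportion of suitable edges
is at least
\[
n^{-J}\prod_{i=1}^r\left(1-\frac{|W\cap V_i|}m\right)
\ge n^{-J}\left(1-\frac{|W|}m\right)\ge n^{-J-1},
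\]
so one of them is typical. All vertices of $W$ are still present after
these steps.

Now, while a vertex $v\in Y$ remains, delete a typical edge through $v$ that
is not in $\mathcal G$. The current degree of $v$ is at most $1-\eta/2$.
Hence the edges through $v$ outside $\mathcal G$ have proportion at least
$\eta/(2n)$, and a typical one exists. Every step after the first $j$ removes
a vertex of $Y$, so the total number of steps is indeed at most $j+J$.

In the final box, all degrees are at most $\eta_0$.
Lemma~\ref{sparse}(ii) gives a perfect matching of this box outside
$\mathcal G$. Together with the edges from the preceding paragraph, it
forms a matching outside $\mathcal G$ that covers $W$. Its edges meeting
$W$ are $|W|$ members of $\mathcal F$, and they are disjoint from the given
$j$-matching.
\end{proof}

\section{Approximate covers}

We show that a family with matching number at most $s$ and weight at least
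$s-1$ is almost covered by $s$ vertices. Theorem~\ref{main} then follows by
combining this cover with the results of Sections~3 and~4.

\subsection{The stability bound}

The first step finds a part in which the degrees are close to $0$ or $1$.
One estimate below is useful when $\delta$ is very small, and the other
when $s$ is comparable to $n$.

\begin{lem}\label{onepart}
Let $r\ge3$ and $1\le s<n$. If $\mathcal F\subseteq[n]^r$ has
$\nu(\mathcal F)\le s$ and $w(\mathcal F)=s-\delta$, then for some $i$,
\[
\sum_{v\in V_i}d_{\mathcal F}(v)\bigl(1-d_{\mathcal F}(v)\bigr)
\le\min\left\{34n\sqrt\delta,\ \frac{48n\delta}s+200\right\}.
\]
\end{lem}

\begin{proof}
Let $f$ be the indicator of $\mathcal F$, and put $\mu=\E f$ and
$\kappa=2\delta/s$. For $I\subseteq[r]$, let
$D(I)=\sum_{S\cap I\ne\emptyset}\|f_S\|_2^2$. We will prove that
\begin{equation}\label{split}
\min\{D(I),D([r]\setminus I)\}
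\le\lambda:=\min\left\{12\sqrt\kappa,\ 12\kappa+\frac{100}n\right\}.
\end{equation}
Given this, take the largest $i\in[r]$ with $D([i-1])\le\lambda$, where
$[0]=\emptyset$. Then $D([r]\setminus[i])\le\lambda$, and hence
$D([r]\setminus\{i\})\le2\lambda$. The sum in the statement equals
$nD([r]\setminus\{i\})$, so the lemma follows.

We may assume that $I\ne\emptyset,[r]$. Write an edge as $(a,b)$, where $a$
consists of the coordinates in $I$. Let $R(a)$ be the average of $f(a,b)$
over $b$, and let $C(b)$ be its average over $a$. Put
\[
\varphi=f-R-C+\mu,\qquad\sigma=\min\{\Var R,\Var C\}.
\]
The left side of \eqref{split} is $\sigma+\|\varphi\|_2^2$.

Choose independent random $n$-matchings $(a_1,\ldots,a_n)$ and
$(b_1,\ldots,b_n)$ in the two groups of coordinates, and form the matrix
$G=(f(a_i,b_j))$. By K\H{o}nig's theorem, its ones are covered by $t$ rows
and $s-t$ columns for some $t$. If these lines contain $z$ zeros, then $G$
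has $sn-t(s-t)-z$ ones. Thus $\E(t(s-t)+z)=n\delta$. By changing at most
\[
n\min\{t,s-t\}+z\le\frac{2n}s\bigl(t(s-t)+z\bigr)
\]
entries, we can make every row constant or make every column constant.
The proportion $\kappa_G$ of changed entries therefore satisfies
$\E\kappa_G\le\kappa$.

Choose two distinct rows $a,a'$ and two distinct columns $b,b'$ of $G$ at
random. These are independent random pairs of disjoint edges. With
probability at least $1-4\kappa$, none of the four entries was changed.
In that event,
\[
f(a,b)-f(a',b)-f(a,b')+f(a',b')=0\qquad\text{and}\qquad PQ=0,
\]
where $P=f(a,b)-f(a',b)$ and $Q=f(a,b)-f(a,b')$.
By \eqref{spectrum}, the eigenvalues of $1-T$ on functions of mean zero are
at least $3/4$. The alternating sum is unchanged when $f$ is replaced by
$\varphi$, so its mean square is at least $4(3/4)^2\|\varphi\|_2^2$.
This mean square is also at most $16\kappa$. Hence
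\begin{equation}\label{phi}
\|\varphi\|_2\le\tfrac83\sqrt\kappa.
\end{equation}
Put $P'=R(a)-R(a')$ and $Q'=C(b)-C(b')$. These variables are independent,
and each has mean square at least $3\sigma/2$. Both $\|P-P'\|_2$ and
$\|Q-Q'\|_2$ are at most $2\|\varphi\|_2$, while $|P'|,|Q|\le1$. Therefore
\[
\tfrac32\sigma\le\|P'Q'\|_2\le\|PQ\|_2+4\|\varphi\|_2\le13\sqrt\kappa.
\]
Since $\|\varphi\|_2\le1$, this and \eqref{phi} give
$\sigma+\|\varphi\|_2^2\le12\sqrt\kappa$.

For the other estimate, \eqref{phi} gives $\|\varphi\|_2^2\le8\kappa$, so we
may assume that $\sigma\ge100/n$. Define the sample variance
\[
S_R=\min_{y\in\mathbb R}\frac1n\sum_i(R(a_i)-y)^2
=\frac1n\sum_i(R(a_i)-\mu)^2-\Bigl(\frac1n\sum_iR(a_i)-\mu\Bigr)^2,
\]
and define $S_C$ in the same way. Lemma~\ref{sample}(i), applied to
$(R-\mu)^2$ and to $R$, gives
\[
\E\left|\frac{S_R}{\Var R}-1\right|
\le\sqrt{\frac2{n\Var R}}+\frac2n\le\frac14.
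\]
Here $n\ge100$ because $\sigma\le1$. The same holds for $C$, and thus
$\E\min\{S_R,S_C\}\ge\sigma/2$.

Let $\widehat R_i$ be the mean of the $i$th row of $G$.
Lemma~\ref{sample}(i) gives $\E(\widehat R_i-R(a_i))^2\le1/(2n)$. If the
changed matrix has constant columns, then its rows have a common mean $y$,
and $\frac1n\sum_i(\widehat R_i-y)^2\le\kappa_G$. In this case,
\[
S_R\le2\kappa_G+\frac2n\sum_i(\widehat R_i-R(a_i))^2.
\]
Otherwise the corresponding inequality holds for $S_C$. It follows that
$\E\min\{S_R,S_C\}\le2\kappa+2/n$. Hence $\sigma\le4\kappa+4/n$, which
completes the proof of \eqref{split}.
\end{proof}

We can now find an approximate cover for every $s<n$.

\begin{thm}\label{cover}
Let $n$ be sufficiently large, $3\le r\le n^2$, and $1\le s<n$.
If $\mathcal F\subseteq[n]^r$ satisfies $\nu(\mathcal F)\le s$ and
$w(\mathcal F)\ge s-1$, then $w(\mathcal F-W)\le1/10$ for some set $W$ of
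$s$ vertices.
\end{thm}

\begin{proof}
It is enough to find such a set with at most $s$ vertices.
Let $\eta_1,b$ be given by Lemma~\ref{sparse} for $\beta=1/120$, and put
$\alpha=\eta_1/(8b+8)$.

Suppose first that $s\le\alpha n$. Starting with $W=\emptyset$, repeatedly
add to $W$ a vertex of degree greater than $\eta_1$ in $\mathcal F-W$.
Stop when there is none or when $|W|=s+1$, and put $j=s+1-|W|$.
If $j\ge1$ and $w(\mathcal F-W)<j/30$, then
\[
s-1\le w(\mathcal F)<s+1-j+j/30.
\]
Thus $j\le2$, and $W$ is as required.

Otherwise, take a random $n$-matching $M$ and cut it into blocks as in
Lemma~\ref{sparse}. With probability at least $1/n$, there are $j$ blocks
whose boxes contain members of $\mathcal F-W$; this is vacuous for $j=0$.
Call an edge \emph{suitable} for $v\in W$ if substituting $v$ for its vertex
in the same part gives a member of $\mathcal F$. Such edges have density
greater than $\eta_1$. Put $t=(2b+2)(s+1)\le\eta_1n/4+2b+2$.
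By Lemma~\ref{sample}(ii), the probability that $M$ has at most $t$ suitable
edges for some $v\in W$ is at most $n2^te^{-3\eta_1n/8}<1/n$.

Fix an outcome with $j$ blocks as above and more than $t$ suitable edges for
each $v\in W$. We can assign to the vertices of $W$ distinct suitable edges
of $M$ that avoid $W$ and lie outside these blocks. Indeed, at most
$2bj+2|W|\le t$ edges are excluded at any step. After the substitutions, we
obtain $|W|+j=s+1$ disjoint members of $\mathcal F$, a contradiction.

Now suppose that $s>\alpha n$. Put $K=48/\alpha+200$ and
$J=\lceil2K\rceil+2$. Let $V_1$ be the part given by Lemma~\ref{onepart},
and let $U=\{v\in V_1:d_{\mathcal F}(v)\ge1/2\}$. Then
\[
\sum_{v\in U}\bigl(1-d_{\mathcal F}(v)\bigr)
+\sum_{v\in V_1\setminus U}d_{\mathcal F}(v)\le2K,
\]
and so $|U|\ge s+1-J$. If $|U|>s+1$, replace $U$ by a subset of size $s+1$.
Choose $\eta\le1/(40J)$ for which Lemma~\ref{sparse} holds with
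$\beta=1/(40J)$. Starting with $W=U$, add vertices of degree greater than
$\eta$ in $\mathcal F-W$, with the same stopping rule as before. At most $J$
vertices are added, and $j=s+1-|W|\le J$.

We are done if $j\ge1$ and $w(\mathcal F-W)\le1/10$. Otherwise, either $j=0$
or Lemma~\ref{sparse}(i) applies to $\mathcal F-W$. In both cases, a random
$j$-matching lies in $\mathcal F-W$ with probability at least
$n^{-j-1}(20n)^{-j}$. Since $\nu(\mathcal F)\le s$, none of these matchings
is disjoint from a matching of $|W|$ members. Thus the conclusion of
Theorem~\ref{extend} fails.

We check its hypotheses with the parameter $\eta/2$. An edge with two
vertices in $W$ contains an added vertex, so
$w(\mathcal G(W))\le2K+J\le2J$. In $\mathcal G(W)$, a vertex of $U$ has
degree at most $1/2+J/n$, and an added vertex has degree at most
$1-\eta+J/n$. Hence no vertex of $W$ is $(\eta/2)$-blocked. The remaining
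hypothesis must fail, so some part contains $n-s$ blocked vertices.
No edge contains two of them, and therefore $n-s\le2w(\mathcal G(W))\le4J$.
A member of $\mathcal F\cap\mathcal G(W)$ contains an added vertex, so each
blocked vertex has degree at most $\eta/2+J/n\le\eta$ in $\mathcal F$.
The other $s$ vertices of this part thus leave uncovered a family of weight
at most $4J\eta\le1/10$.
\end{proof}

\subsection{The main theorem}

It remains to reduce each case to Theorem~\ref{local}, Lemma~\ref{critical}
or Lemma~\ref{cross}.

\begin{proof}[Proof of Theorem~\ref{main}]
The families listed in the theorem satisfy \eqref{problem}, as shown in the
introduction. They attain the stated bounds; in (i), this follows from
Lemma~\ref{critical} and the example $\mathcal H(n,r,s)$.
Now let $\mathcal F$ satisfy \eqref{problem} and have size at least the
stated bound. We show that it is one of the listed families. Put
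\[
k=r-1,\qquad\theta=\left(1-\frac1n\right)^k,\qquad\delta=s-w(\mathcal F).
\]
Then $0\le\delta<\theta$. Since $\tau(\mathcal F)>s$, Theorem~\ref{local}
finishes the proof whenever some set $W$ of $s$ vertices satisfies
\begin{equation}\label{goal}
w(\mathcal F-W)\le\frac\theta{3n^2}.
\end{equation}

Suppose first that $\theta\le n^{-20}$. Let $V_1$ be the part given by
Lemma~\ref{onepart}, and put
\[
W=\{v\in V_1:d_{\mathcal F}(v)\ge1/2\},\qquad
L=\sum_{v\in W}\bigl(1-d_{\mathcal F}(v)\bigr),\qquad
\gamma=w(\mathcal F-W).
\]
Then $L+\gamma\le68n\sqrt\delta\le n^{-5}$. The identity
$|W|-L+\gamma=s-\delta$ now forces $|W|=s$ and $L=\delta+\gamma$.
For $z\in[n]^k$, let $g(z)$ count the edges with tail $z$ that meet $W$ and
are not in $\mathcal F$. We have $0\le g\le s$ and $\E g=L$. If $z$ is the
tail of a member of $\mathcal F-W$, then Theorem~\ref{basic} gives
$Tg(z)\ge1$. By Lemma~\ref{hyper},
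\[
\gamma\le(n-s)\E(Tg)^n\le(n-s)sL^{n-1}\le\frac{n^2L^2}4\le\frac L{4n^3}.
\]
Thus $L\le2\theta$, and \eqref{goal} follows.

From now on, assume that $\theta>n^{-20}$. Then $k<20n\ln n$, so the
hypothesis gives $n\ge n_0$. Taking $n_0$ large, we have $r\le n^2$ and
\begin{equation}\label{gap}
\theta-\left(1-\frac2n\right)^k
\le\frac kn\left(1-\frac1n\right)^{k-1}\le\frac n{e(n-1)}<\frac25.
\end{equation}
Theorem~\ref{cover} gives a set $W$ of $s$ vertices with
$\gamma:=w(\mathcal F-W)\le1/10$.

Suppose that $w(\mathcal F-W')\le3/5$ for some $W'\subset W$ of size $s-1$.
If $\mathcal F-W'$ has two disjoint members, then Theorem~\ref{basic} shows
that at most $(s-2)(n-2)^k$ members are disjoint from both. Each vertex of
$W'$ lies in $n^k-(n-2)^k$ edges meeting at least one of the two. Therefore
\[
w(\mathcal F)\le s-1-\left(1-\frac2n\right)^k+\frac35<s-\theta
\]
by \eqref{gap}, a contradiction. Hence $\mathcal F-W'$ is intersecting, and
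it is nontrivial because $\tau(\mathcal F)>s$. Lemma~\ref{critical} gives
\[
|\mathcal F|\le(s-1)n^k+|\mathcal F-W'|\le h(n,r,s).
\]
This is impossible for $s=n-1$, since $h(n,r,n-1)<p(n,r)$. For $s\le n-2$,
both inequalities must be equalities. The first shows that $W'$ lies in one
part and that all edges meeting it belong to $\mathcal F$. The second shows
that $\mathcal F-W'$ has maximum size. Thus $\mathcal F$ is as in (i).

We may now assume that there is no such $W'$. For every $v\in W$, the
members meeting $W$ in $v$ alone then have weight greater than $1/2$.
In particular, no vertex of $W$ is $(1/10)$-blocked. With $f$ the indicator
of $\mathcal F$, we have
\[
w(\mathcal G(W))\le n^{-k}\sum_{x\cap W\ne\emptyset}\bigl(|x\cap W|-f(x)\bigr)
=\delta+\gamma\le\frac{11}{10}.
\]
Two $(1/10)$-blocked vertices would give weight at least $9/5-1/n$, so there
is at most one. If there is none, or if $s\le n-2$, then
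Theorem~\ref{extend} applies with $j=1$. No member of $\mathcal F-W$ is
disjoint from a matching of $s$ members. Hence $\gamma\le ne^{-cn}$ for an
absolute constant $c>0$. Since $\theta>n^{-20}$, we again obtain
\eqref{goal}.

The remaining case is that $s=n-1$ and some vertex $v$ is $(1/10)$-blocked.
Put $q_i=1-|W\cap V_i|/n$. The edges avoiding $W$ have weight
\[
n\prod_iq_i\le n-\bigl(w(\mathcal F)-\gamma\bigr)=1+\delta+\gamma<3.
\]
If $W$ meets $V_j$, then $\prod_{i\ne j}q_i>1/2$ by the preceding paragraph.
Two such parts would give $\prod_iq_i>1/4$, which is impossible for large
$n$. We may therefore take $W=V_1\setminus\{u\}$. No edge through $u$ is
unusable, so $v\notin V_1$. After relabeling, $u=(1,n)$ and $v=(2,n)$.
Both have degree at most $1/10$ in $\mathcal F$.

Suppose that one member, or two disjoint members, cover both $u$ and $v$.
The box disjoint from these members has no perfect matching in $\mathcal F$.
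By Theorem~\ref{basic}, it contains at least $(n-2)^k$ edges outside
$\mathcal F$. Counting also the edges through $u$ or $v$, we obtain
\[
1+\delta=w([n]^r\setminus\mathcal F)
\ge\frac95-\frac1n+\left(1-\frac2n\right)^k,
\]
contrary to \eqref{gap} and $\delta<\theta$.

Let $\mathcal X$ and $\mathcal Y$ be the projections to the last $r-2$
coordinates of the members through $u$ and through $v$, respectively.
They are nonempty because $\tau(\mathcal F)=n$. We have just shown that no
member contains both $u$ and $v$, and that $\mathcal X,\mathcal Y$ are
cross-intersecting. Thus
$\mathcal F\subseteq\mathcal P(\mathcal X,\mathcal Y)$, and
Lemma~\ref{cross} gives
\[
|\mathcal F|\le(n-1)^2n^{r-2}+(n-1)\bigl(|\mathcal X|+|\mathcal Y|\bigr)
\le p(n,r).
\]
Both inequalities must be equalities, so $\mathcal F$ is as in (ii).
\end{proof}

\end{document}
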